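\documentclass[a4paper,UKenglish]{lipics-v2021}

\usepackage{amsmath}

\hideLIPIcs
\nolinenumbers

\title{A simple 4.53-approximation for the Small Cuts Cover problem via chains and stars}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{A simple 4.53-approximation for Small Cuts Cover}

\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Approximation algorithms analysis}
\keywords{small cuts, strongly pliable family, primal-dual method, approximation algorithm}

\def\sem{\setminus}
\def\subs{\subseteq}
\def\empt{\emptyset}
\def\de{\delta}
\def\be{\beta}
\def\BB{\mathcal{B}}
\def\CC{\mathcal{C}}
\def\FF{\mathcal{F}}
\def\LL{\mathcal{L}}
\def\PP{\mathcal{P}}
\def\RR{\mathcal{R}}
\def\WW{\mathcal{W}}
\def\ZZ{\mathcal{Z}}

\begin{document}

\maketitle

\begin{abstract}
The \textsc{Small Cuts Cover} problem asks for a cheapest set of edges that
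covers every cut of size less than $k$ in a given graph.
Nutov and Koren [arXiv:2611.22910] recently obtained ratio $(3+\sqrt{37})/2 \approx 4.541$
for it, and more generally for covering any strongly pliable set family,
by a primal-dual algorithm that grows the dual variables at two different rates.
We give a short self-contained proof of their theorem,
with the slightly better ratio $77/17<4.53$.
The main step is a partition of the laminar witness family into chains, at most one per core.
A single estimate for these chains replaces the two nested inductions
and the classification of chain types in the original proof.
\end{abstract}

\section{Introduction} \label{s:intro}

Let $V$ be a finite set of nodes. An edge \textbf{covers} a set $S \subs V$ if precisely one of its
ends lies in $S$. Given an edge set $J$, we write $\de_J(S)$ for the set of edges of $J$ that cover $S$,
and $d_J(S)=|\de_J(S)|$. We call $J$ a \textbf{cover} of a set family $\FF$
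if $d_J(S) \ge 1$ for every $S \in \FF$. This paper is about the following two problems,
the first being a special case of the second.

\begin{center}
\fbox{\begin{minipage}{0.96\textwidth}
\underline{\textsc{Small Cuts Cover}} \\
\emph{Input:} A graph $H$ on $V$, an integer $k$, and candidate edges $E$ with costs $c_e \ge 0$. \\
\emph{Output:} A cheapest cover $J \subs E$ of the family $\{S: \empt \ne S \subsetneq V,\ d_H(S)<k\}$.
\end{minipage}}
\end{center}

\begin{center}
\fbox{\begin{minipage}{0.96\textwidth}
\underline{\textsc{Set Family Edge Cover}} \\
\emph{Input:} A family $\FF$ of subsets of $V$, and candidate edges $E$ with costs $c_e \ge 0$. \\
\emph{Output:} A cheapest cover $J \subs E$ of $\FF$.
\end{minipage}}
\end{center}

We consider only feasible instances, so $\empt,V \notin \FF$.
The \textbf{cores} of $\FF$ are its inclusion-minimal members, and
the \textbf{residual family} $\FF^J$ consists of the members of $\FF$ that no edge of $J$ covers.
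As in \cite{NK}, access to $\FF$ is by a polynomial time procedure that,
given any edge set $J$ on $V$, lists the cores of $\FF^J$.

\begin{definition}
The \textbf{corners} of two sets $A,B$ are $A \cap B$, $A \cup B$, $A \sem B$ and $B \sem A$.
The sets \textbf{overlap} if they intersect and neither contains the other,
and they \textbf{cross} if moreover $A \cup B \ne V$.
A family $\FF$ is \textbf{pliable} if it contains at least two of the four corners of any $A,B \in \FF$.
A pliable family is \textbf{strongly pliable} if for all crossing $A,B \in \FF$
it contains at least one of $A \cap B,A \cup B$ and at least one of $A \sem B,B \sem A$.
\end{definition}

The small cuts of a graph form a strongly pliable family, because $d_H$ is symmetric and
submodular \cite{SBC}, and the cores of its residual families can be listed in polynomial time \cite{BCGI}.

The first constant ratio for \textsc{Small Cuts Cover} is due to Bansal, Cheriyan, Grout, and
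Ibrahimpur \cite{BCGI}, who proved a bound of $16$ for the primal-dual algorithm of
Williamson, Goemans, Mihail, and Vazirani \cite{WGMV}.
After improvements in \cite{N-prel,B,N-MFCS}, the ratio of that algorithm was
found to be exactly $5$: the upper bound is by Simmons, Bansal, and Cheriyan \cite{SBC}
and the lower bound by Nutov \cite{N-tight}.
Nutov and Koren \cite{NK} then reached $(3+\sqrt{37})/2$, for all strongly pliable families,
by slowing down the growth of some dual variables.
We give a simpler proof of their result, and the constant improves a little on the way.

\begin{theorem} \label{t:main}
\textsc{Set Family Edge Cover} with a strongly pliable family, and in particular
\textsc{Small Cuts Cover}, can be approximated in polynomial time within
$77/17<(3+\sqrt{37})/2$. The guarantee holds relative to the standard LP-relaxation.
\end{theorem}

As usual in this line of work, the task is to bound the total (weighted) degree of the cores
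in an inclusion-minimal cover, whose edges correspond to the edges of a tree of witness sets.
The proof in \cite{NK} cuts this tree into hollow subtrees, and these into paths that stop at
every branching node. It then classifies the paths by their shape,
moves tokens by an induction inside each hollow subtree and by a second induction across subtrees,
and finally repeats the accounting with finer reserves.
We make two changes.

\begin{enumerate}[(i)]
\item
Our paths, called \emph{chains}, continue through branching nodes.
A witness set that owns no core joins the chain of one of its children,
preferring a child that crosses no core.
Every chain then has a core of its own to pay for it, and the preference ensures that
at most five of its edge-ends lie in cores.
This removes the hollow subtrees, both inductions, and the classification.
\item
We choose the rates by grouping cores into \emph{stars}, and we bound the extra charge star by star.
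This needs only that each core is hit by at most one other core.
The theorem of \cite{NK} that the hitting relation is acyclic is not used.
\end{enumerate}

Several ideas are taken from \cite{NK}: the two-rate algorithm, the hitting relation and its use for
selecting slow cores, safe cores, and the spare token at a set that owns or crosses just one core.
Our chain estimate extends Nutov's bound of five for unbranched paths \cite{N-prel,N-MFCS},
and it uses Property $\gamma^*$ in the same way as \cite{SBC}.
Everything that we need about strongly pliable families is proved below.

\medskip

Sects.~\ref{s:prd} and~\ref{s:properties} contain known material: the algorithm and the basic
properties of strongly pliable families. The rates are defined in Sect.~\ref{s:rs}.
Sect.~\ref{s:ratio} derives Theorem~\ref{t:main} from one inequality,
which is proved in Sect.~\ref{s:lemma}.

\section{The multi-rate primal-dual algorithm} \label{s:prd}

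The standard LP-relaxation and its dual are
\begin{align*}
\textbf{(P)} \quad & \min\Big\{\sum_{e \in E} c_ex_e \ : \
\sum_{e \in \de_E(S)} x_e \ge 1 \ \ \forall S \in \FF, \ \ x \ge 0\Big\}, \\
\textbf{(D)} \quad & \max\Big\{\sum_{S \in \FF} y_S \ : \
\sum_{S \in \FF:\, e \in \de_E(S)} y_S \le c_e \ \ \forall e \in E, \ \ y \ge 0\Big\}.
\end{align*}

\textbf{Phase 1.} Initially $J=\empt$ and $y=0$.
While $\FF^J \ne \empt$, choose a rate $r_C>0$ for each core $C$ of $\FF^J$,
and increase all these $y_C$ simultaneously, each at its rate,
until the dual constraint of some edge that covers a core is tight. Add one such edge to $J$.

\textbf{Phase 2.} Scan the edges of $J$ from the last added to the first,
and discard each edge whose removal leaves a cover of $\FF$. Return the remaining set $J^*$.

\begin{lemma}[\cite{WGMV,NK}] \label{l:pd}
Suppose that in each iteration, every inclusion-minimal cover $I$ of $\FF^J$ satisfies
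$\sum_C r_Cd_I(C) \le \rho \sum_C r_C$, where $C$ ranges over the cores of $\FF^J$.
Then $c(J^*)$ is at most $\rho$ times the optimum of \textup{\textbf{(P)}}.
\end{lemma}
\begin{proof}
The vector $y$ stays feasible and the edges of $J^*$ are tight, so $c(J^*)=\sum_S y_Sd_{J^*}(S)$.
Consider an iteration that starts with the edge set $J$ and increases each $y_C$ by $\epsilon r_C$.
The set $I=J^* \sem J$ covers $\FF^J$. It is inclusion-minimal with this property,
since each of its edges was kept in Phase~2 at a time when all of $J \cup I$ was present.
The iteration contributes $\epsilon \sum_C r_Cd_I(C)$ to $\sum_S y_Sd_{J^*}(S)$
and $\epsilon \sum_C r_C$ to $\sum_S y_S$.
Hence $c(J^*) \le \rho \sum_S y_S$, and weak duality finishes the proof.
\end{proof}

\section{Basic properties of strongly pliable families} \label{s:properties}

An edge that covers neither $A$ nor $B$ covers none of their corners.
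Therefore residual families of a strongly pliable family are strongly pliable.
From now on $\FF$ is a strongly pliable family, to be thought of as the residual family of one iteration,
and $\CC$ is its family of cores. For $A,B \in \FF$ we have:
\begin{equation} \label{e:diff}
\text{if $A \sem B$ and $B \sem A$ are both non-empty, then one of them is in $\FF$.}
\end{equation}
This is clear if $A,B$ are disjoint or cross. Otherwise $A \cup B=V \notin \FF$, and pliability applies.

We say that $A$ \textbf{splits} $C$ if $A$ intersects $C$ but does not contain it.

\begin{lemma}[\cite{BCGI,B,SBC}] \label{l:cores}
The cores are pairwise disjoint. Moreover, if $A \in \FF$ splits a core $C$, then:
\begin{enumerate}[(i)]
\item (Sparse crossing.) $A$ splits no other core.
\item (Property $\gamma^*$.) If $X_1,\ldots,X_p \in \FF$ are pairwise disjoint subsets of $A$ that split $C$,
then $A \sem (C \cup X_1 \cup \cdots \cup X_p)$ is empty or belongs to $\FF$.
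\end{enumerate}
\end{lemma}
\begin{proof}
Let $A \in \FF$ split a core $C$. No proper subset of $C$ is in $\FF$,
so $A \sem C \ne \empt$, and (\ref{e:diff}) gives $A \sem C \in \FF$.
In particular $A$ is not a core, which shows that distinct cores are disjoint.

If $A$ splits another core $C'$, then $A \sem C$ and $A \sem C'$ are in $\FF$.
Their two differences $A \cap C'$ and $A \cap C$ are non-empty proper subsets of cores,
contrary to (\ref{e:diff}). This proves (i).

For (ii), let $Y_i=A \sem (C \cup X_1 \cup \cdots \cup X_i)$ and assume $Y_p \ne \empt$.
We saw that $Y_0 \in \FF$. The set $X_i \sem Y_{i-1}=X_i \cap C$ is a non-empty proper subset of $C$,
so by (\ref{e:diff}), $Y_{i-1} \in \FF$ implies $Y_i=Y_{i-1} \sem X_i \in \FF$.
\end{proof}

Let $I$ be an inclusion-minimal cover of $\FF$. Then every $e \in I$ has a \textbf{witness},
that is, a set $A \in \FF$ with $\de_I(A)=\{e\}$.
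A family is \textbf{laminar} if it has no overlapping pair.
We prove the next lemma by the argument that Elbracht, Kneip, and Teegen \cite{EKT}
gave for their Splinter Lemma.

\begin{lemma}[\cite{BCGI}] \label{l:laminar}
One can choose a witness for each edge of $I$ so that the chosen sets form a laminar family.
\end{lemma}
\begin{proof}
Call a family $\WW$ of witnesses \emph{closed} if, whenever $A,B \in \WW$ overlap and witness
distinct edges $e,f$, some corner of $A,B$ is in $\WW$ and witnesses $e$ or $f$.

The family of all witnesses is closed. Indeed, the corners covered by $e$ are either
$A \cap B,B \sem A$ or $A \sem B,A \cup B$; those covered by $f$ are either
$A \cap B,A \sem B$ or $B \sem A,A \cup B$; and other edges of $I$ cover no corner.
So just one corner is covered twice, while at least two corners are in $\FF$ and hence are covered.
Also, if $\WW$ is closed, then so is the family $\WW_X$ of its members that do not overlap a given set $X$.
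This is because a set that overlaps neither of two overlapping sets $A,B$ either contains $A \cup B$
or is split by neither of them, and so it overlaps no corner.

We show by induction on $|K|$ that if a closed family $\WW$ has a witness for each edge of $K \subs I$,
then a laminar choice for $K$ exists in $\WW$. Let $K \ne \empt$.
It is enough to find a witness $X \in \WW$ of some $g \in K$ such that $\WW_X$ has a witness for each
edge of $K \sem \{g\}$; we then add $X$ to a laminar choice for $K \sem \{g\}$ in $\WW_X$.
Take $f \in K$, a witness $B \in \WW$ of $f$, and by induction a laminar choice
$\{A_e: e \in K \sem \{f\}\}$ in $\WW$.
If some $A_e$ does not overlap some witness of $f$ in $\WW$, let $X=A_e$.
Otherwise each $A_e$ overlaps $B$. The corner provided by closedness overlaps neither $A_e$ nor $B$,
so it witnesses $e$ and lies in $\WW_B$. Thus $X=B$ will do.
\end{proof}

\section{Stars of cores and the rate system} \label{s:rs}

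\begin{definition}[\cite{NK}]
A \textbf{halo set} of a core $B$ is a member of $\FF$ that contains $B$ and no other core.
A core $C \ne B$ \textbf{hits} $B$ if $C$ intersects some halo set of $B$.
\end{definition}

\begin{lemma}[\cite{NK}] \label{l:hit}
Every core $B$ is hit by at most one core. If this core exists we call it the \textbf{hitter} of $B$.
All hitters can be found in polynomial time.
\end{lemma}
\begin{proof}
A difference of two halo sets of $B$ contains no core, so by (\ref{e:diff}) one of the two sets contains the other.
Thus the largest halo set of $B$ splits all the cores that hit $B$, and Lemma~\ref{l:cores}(i) applies.

Fix $s \in B$ and let $v \notin B$. A halo set of $B$ contains $v$ if and only if it is in $\FF^{\{sv\}}$,
and a member of $\FF$ inside a halo set of $B$ is again a halo set of $B$.
So $v$ lies in a halo set of $B$ if and only if some core of $\FF^{\{sv\}}$ is a halo set of $B$,
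and this can be tested.
\end{proof}

\noindent
\textbf{The rate system.}
Start with all cores unmarked. While some unmarked core hits no unmarked core, pick such a core $B$ and mark it.
If $B$ has a hitter, declare $B$ a \textbf{spoke} of the hitter, and mark the hitter unless it is already marked.
At the end, the cores with at least two spokes are \textbf{red} and get rate $5/6$.
All other cores are \textbf{blue} and get rate $1$.

\medskip

This is a version of the bottom-up coloring in \cite{NK} that tolerates cycles.
Let $\RR$ and $\BB$ be the sets of red and blue cores.
Define the \textbf{bonus} of a core $B$ by $\be(B)=3r_C-2$ if $B$ has a hitter $C$, and $\be(B)=0$ otherwise.
With our rates, the bonus is $1$ if the hitter is blue and $1/2$ if it is red.
For $\Sigma \subs \CC$ let $\be(\Sigma)=\sum_{B \in \Sigma}\be(B)$,
and call $\Sigma$ \textbf{independent} if no member of $\Sigma$ hits another.

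\begin{lemma} \label{l:stars}
$|\BB| \ge 2|\RR|$, and $\be(\Sigma) \le |\BB|/2$ for every independent set $\Sigma$ of cores.
\end{lemma}
\begin{proof}
A \emph{star} consists of a core that has a spoke, called its center, and all the spokes of this core.
A picked core has no spokes: it has none when picked, being unmarked,
and it gets none later, as it hits no unmarked core.
So the stars are pairwise disjoint and all spokes are blue, which gives $|\BB| \ge 2|\RR|$.

Let $\ZZ$ be the set of cores that remain unmarked. A core that is neither in a star nor in $\ZZ$
has no hitter, and thus has bonus $0$. It remains to check that in each star, and in $\ZZ$,
the members of $\Sigma$ have total bonus at most half the number of blue cores.
\begin{itemize}
\item
A star with one spoke has two blue cores, and at most one of them is in $\Sigma$.
\item
A star with $p \ge 2$ spokes has $p$ blue cores and a red center.
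As $\Sigma$ cannot contain both the center and a spoke, the total bonus is at most $\max\{1,p/2\}=p/2$.
\item
Each core in $\ZZ$ is blue and hits a core in $\ZZ$, and no core is hit twice.
Since $\Sigma$ is independent, $|\ZZ \cap \Sigma| \le |\ZZ \sem \Sigma|$,
so the total bonus is at most $|\ZZ|/2$. \qedhere
\end{itemize}
\end{proof}

\section{Proof of the approximation ratio} \label{s:ratio}

The following inequality is proved in the next section.

\begin{lemma} \label{l:main}
Let $I$ be an inclusion-minimal cover of $\FF$, and let $2/3 \le r_C \le 1$ for all $C \in \CC$.
Then there is an independent set $\Sigma$ of cores such that
\[
\sum_{C \in \CC} r_Cd_I(C) \le \sum_{C \in \CC}(3+r_C)+\be(\Sigma) \ .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Run the algorithm of Sect.~\ref{s:prd} with the rates of Sect.~\ref{s:rs}.
There are at most $|E|$ iterations, and by Lemma~\ref{l:hit} each takes polynomial time.
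In every iteration, Lemmas~\ref{l:main} and~\ref{l:stars} give
\[
\sum_{C \in \CC} r_Cd_I(C) \le \frac92|\BB|+\frac{23}{6}|\RR|
=\frac{77}{17}\Big(|\BB|+\frac56|\RR|\Big)-\frac{|\BB|-2|\RR|}{34}
\le \frac{77}{17}\sum_{C \in \CC} r_C \ .
\]
Now apply Lemma~\ref{l:pd}.
\end{proof}

\section{Proof of Lemma~\ref{l:main}} \label{s:lemma}

Let $\LL$ be a laminar family of witnesses as in Lemma~\ref{l:laminar}.
An edge with both ends in the same core covers no core, so we delete all such edges from $I$
and their witnesses from $\LL$; we will not use again that $I$ is a cover.
Give each end of each edge a \textbf{weight}: $r_C$ if it lies in a core $C$, and $0$ if it lies in no core.
The total weight is then $\sum_{C \in \CC} r_Cd_I(C)$.

View $\LL \cup \{V\}$ as a tree ordered by inclusion, with root $V$.
For a set $A$ of the tree, let $D_A$ be $A$ minus the union of its children.
The edge witnessed by $A \in \LL$ covers no other member of $\LL$,
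so it joins $D_A$ to $D_{A'}$, where $A'$ is the parent of $A$.

\begin{definition}
A core is \textbf{owned} by the smallest set of the tree that contains it.
A member of $\LL$ is a \textbf{terminal} if it owns a core, and a \textbf{non-terminal} otherwise.
A set of the tree \textbf{sees} the cores that it owns or splits,
and it is \textbf{simple} if it sees at most one core.
\end{definition}

Non-terminals are simple, by Lemma~\ref{l:cores}(i). We also have:
\begin{equation} \label{e:sees}
\text{if a core intersects $D_A$ or is split by a child of $A$, then $A$ sees it,}
\end{equation}
because such a core intersects $A$ and is contained in no child of $A$.

\medskip
\noindent
\textbf{The chains.}
A non-terminal contains a core but owns none, so it has a child.
Let every non-terminal \textbf{select} one of its children,
\emph{taking a child that splits no core whenever there is one}.
The selections partition $\LL$ into \textbf{chains} $\PP=(S_0,\ldots,S_\ell)$, $\ell \ge 0$,
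where $S_0$ is a terminal and each $S_i$ with $1 \le i \le \ell$ is a non-terminal that selects $S_{i-1}$.
The parent $S_{\ell+1}$ of $S_\ell$ is the \textbf{top} of $\PP$; it is not a member of $\PP$.
Let $t(\PP)=1$ if the top is simple and $t(\PP)=0$ otherwise.
Let $w(\PP)$ be the total weight of the ends of the edges witnessed by $S_0,\ldots,S_\ell$.
We call $\PP$ \textbf{heavy} if $S_0$ splits no core but some other member of $\PP$ does.

\begin{lemma} \label{l:chain}
Let $\PP$ be a chain, and let $B$ have maximum rate among the cores owned by $S_0$.
If $\PP$ is not heavy, then $w(\PP)+t(\PP) \le 3+r_B$.
If $\PP$ is heavy, then its members split just one core $C$, and $w(\PP)+t(\PP) \le (3+r_B)+(3r_C-2)$.
\end{lemma}
\begin{proof}
Write $D_i=D_{S_i}$. For $0 \le i \le \ell$ let $e_i$ be the edge witnessed by $S_i$; it joins $D_i$ to $D_{i+1}$.
Let $a$ be the end of $e_0$ in $D_0$ and $b$ the end of $e_\ell$ in $D_{\ell+1}$.
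Apart from the ends that lie in cores split by members of $\PP$,
only $a$ and $b$ can have positive weight, and $a$ then has weight at most $r_B$; this follows from (\ref{e:sees}).
So if no member of $\PP$ splits a core, then $w(\PP) \le r_B+1$ and we are done.

Otherwise let $S_j$ be the first member that splits a core, and let $C$ be this core.
By (\ref{e:sees}), the non-terminals $S_{j+1},\ldots,S_\ell$ split $C$ too, and the top sees $C$.
By Lemma~\ref{l:cores}(i), the members of $\PP$ split no other core.
If the top is simple, then by (\ref{e:sees}) $b$ lies in no core other than $C$.
Hence the ends outside $C$ weigh at most $r_B+1-t(\PP)$ in total.

To count the ends in $C$, we claim that $D_i \subs C$ for $j<i \le \ell$.
The non-terminal $S_i$ selected a child that splits a core, so every child of $S_i$ splits a core.
By (\ref{e:sees}) that core is split by $S_i$, and thus it is $C$.
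Lemma~\ref{l:cores}(ii), applied to the children of $S_i$, shows that $D_i \sem C$ is empty or is in $\FF$.
In the latter case it would contain a core, and $S_i$ would own this core. This proves the claim.

No edge has both ends in $C$. So $\ell \le j+1$, as otherwise $e_{j+1}$ would join
$D_{j+1} \subs C$ to $D_{j+2} \subs C$.
The edges $e_i$ with $i \le j-2$ lie inside $S_{j-1}$, which neither splits nor contains $C$
and so is disjoint from $C$. Thus only $e_{j-1},e_j,e_{j+1}$, when they exist, can have an end in $C$,
and each has at most one. The ends in $C$ therefore weigh at most $2r_C \le 2$ if $j=0$,
and at most $3r_C$ if $j>0$, which is the heavy case.
Adding $r_B+1-t(\PP)$ gives the two bounds.
\end{proof}

\noindent
\textbf{The independent set.}
Call a core $B$ \textbf{safe} if $\LL$ contains a halo set of $B$ that splits a core;
the split core is then the hitter of $B$. Let $\Sigma$ be the set of safe cores.
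Suppose that $B$ and its hitter $C$ are both safe.
Then $\LL$ contains a halo set of $B$ that intersects $C$, and also a halo set of $C$.
These two sets intersect, only the first contains $B$, and only the second contains $C$.
This contradicts laminarity, so $\Sigma$ is independent.

\medskip
\noindent
\textbf{Paying for the chains.}
Give $3+r_C$ tokens to every core $C$, and $\be(B) \ge 0$ further tokens to every safe core $B$.
In addition, each chain $\PP$ places $t(\PP)$ new tokens on its top.
It suffices to let every chain collect $w(\PP)+t(\PP)$ tokens:
when we sum over the chains the terms $t(\PP)$ cancel, and Lemma~\ref{l:main} follows.

Let $\PP$ and $B$ be as in Lemma~\ref{l:chain}. The chain takes the $3+r_B$ tokens of $B$,
which is enough unless it is heavy.
A heavy chain, whose members split the core $C$, needs at most $3r_C-2 \le 1$ more tokens.
\begin{itemize}
\item
If $S_0$ owns a second core, $\PP$ takes a token of that core.
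\item
Otherwise $S_0$ sees only $B$, so all members of $\PP$ are simple.
If some member $S_i$ has a child outside $\PP$, then this child is the last member of a chain with top $S_i$.
That chain placed a token on $S_i$, and $\PP$ takes it.
\item
In the remaining case $S_0,\ldots,S_\ell$ are the only members of $\LL$ contained in $S_\ell$,
so $B$ is the only core contained in $S_\ell$.
A member of $\PP$ that splits $C$ is thus a halo set of $B$.
Hence $B$ is safe with hitter $C$, and $\PP$ takes its bonus $\be(B)=3r_C-2$.
\end{itemize}
A chain takes tokens only from its own members and from the cores that they own,
so no token is taken twice. This proves Lemma~\ref{l:main}.

\section{Concluding remarks}

With all rates equal to $1$, Lemma~\ref{l:chain} says that each chain weighs at most $5$.
There are at most $|\CC|$ chains, so the ratio $5$ of \cite{SBC} follows from that lemma with no tokens at all.
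We do not claim that $77/17$ is tight for our rates.
Since Lemma~\ref{l:main} holds for arbitrary rates in $[2/3,1]$,
another rate rule in this range can be analyzed in terms of the hitting relation alone.

\end{document}
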